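\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bG}{\mathbf G}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}
\newcommand{\prt}[1]{\smallskip\noindent\textit{\underline{#1}}:}

\title{Robust Mechanism Design on Networks\\ without Central Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
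\maketitle

\begin{abstract}
A principal who cannot use money wants to give a good with positive externalities to the agent who values it most. Agents see their own and their neighbors' valuations, and the mechanism must work under every belief hierarchy. \citet{makihara} showed that exact efficiency is attainable if and only if two agents are linked to everyone. We determine what can be guaranteed on every network. The supremum of the shares that can be guaranteed to the highest agent is $1/c$, where $c$ is the number of components. Efficiency up to an arbitrarily small loss is therefore possible if and only if the network is connected. It is possible with finite mechanisms if and only if the diameter is at most two. When no loss is tolerated, we find the best worst-case rank of the recipient among well-posed mechanisms, which answers a question left open by Makihara.
\end{abstract}

\section{Introduction}
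Aid agencies and employers often choose a recipient using information held only by the candidates and their acquaintances. The candidates compete, but they also gain when the resource is put to good use. \citet{makihara} models this with a network in which each agent sees his neighbors' valuations, and with a principal who has no transfers and knows nothing about beliefs. His main theorem says that some direct mechanism gives the whole good to the highest-valuation agent, at every rationalizable message profile, if and only if two agents are linked to all the others. For the remaining networks he selects the best member of a subgroup, and he leaves open whether the resulting worst-case rank can be improved.

Few networks have even one agent linked to everyone. This paper keeps Makihara's environment and solution concept, allows indirect mechanisms, and asks what the principal can guarantee on an arbitrary network.

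Our main finding is that central agents become unnecessary once the principal accepts an arbitrarily small loss. Theorem~\ref{th:finite} shows that if any two agents are linked or share a neighbor, then for every $\epsilon>0$ a \emph{finite} mechanism gives the highest agent at least $1-\epsilon$ of the good, whatever the valuations and beliefs. On every other network, no finite mechanism guarantees him more than one half. Almost all networks satisfy the condition: the fraction of networks on $n$ agents that violate it is at most $\binom n2(3/4)^{n-2}$. By contrast, the fraction with an agent linked to everyone is at most $n2^{1-n}$.

Theorem~\ref{th:connected} drops finiteness and finds the optimal share for every network. It is $1/c$, where $c$ is the number of components, so connectedness is necessary and sufficient for a share arbitrarily close to one. For positive valuations we reach this bound, up to any $\epsilon$, with a mechanism in which best responses always exist.

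Theorem~\ref{th:rank} returns to exact guarantees. It determines the smallest $r$ for which the whole good can always be placed among the $r$ highest agents, by a mechanism in which equilibria and best responses exist. The case $r=1$ is Makihara's characterization, which we extend to indirect mechanisms. On a star, for instance, the optimal rank is $2$, whereas the earlier guarantee is $n-1$.

The constructions must overcome two obstacles. Burning the good hurts everybody, so the principal has no individual fine. Moreover, an agent may believe that someone he cannot see has a valuation far above those he does see, in which case any reward paid in his neighborhood looks negligible to him. We handle the first obstacle by building a substitute for money from the shares of two linked agents. We handle the second by keeping each report's stakes proportional to local valuations in Theorem~\ref{th:finite}, and by using a reward with infinite slope at zero in Theorem~\ref{th:connected}.

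\subsection*{Related literature and contribution}
The closest work is \citet{makihara}. Besides the model, we take from it the split $\gamma^{ij}$ in \eqref{eq:split}, the block mechanism used in Theorem~\ref{th:rank}, and the observation that an agent is hard to discipline when he may believe that the winner is someone he does not see. Allocation with peer information is also studied by \citet{baumann}, where lies are bounded, and by \citet{np}, who use dominant strategies. Diameter two appears in \citet{bo} as the condition for local ordinal comparisons to determine a complete ranking. Their agents care only about their own rank, and they require truth-telling to be an ex post equilibrium. Here information is cardinal, every rationalizable outcome must be nearly efficient, and diameter two arises from the finiteness of the messages.

Allowing a small loss is the idea of virtual implementation \citep{matsushima,as}. \citet{am} cut the outcome into small pieces and fine the first agent to misreport; Lemma~\ref{lem:contest} is a version of their unraveling argument. \citet{bm09} characterize robust virtual implementation for finite sets of payoff types, through ex post incentive compatibility and robust measurability. These results do not apply here, because valuations range over a continuum and may be arbitrarily close together or arbitrarily small. Our contribution is a guarantee that is uniform over all valuations, together with the exact network conditions for it.

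We also use proper scoring rules \citep{savage}, the rectangle argument of communication complexity \citep{kn}, and the monotonicity argument of \citet{maskin}.

\subsection*{Outline}
Section~\ref{sec:model} sets out the model. Sections~\ref{sec:finite} and~\ref{sec:connected} study share guarantees with finite and general mechanisms, and Section~\ref{sec:rank} studies exact rank guarantees. The proofs are in the appendix.

\section{Model}\label{sec:model}
The agents are $N=\{1,\dots,n\}$, with $n\ge2$. The set of allocations is $X=\{\bx\in\mathbb R_+^N:\sum_i x_i\le1\}$, and whatever is not allocated is burned. We write $\be_i$ for the allocation that gives everything to $i$. A valuation profile $\bv$ belongs to the set $V$ of vectors in $[0,1]^N$ with distinct entries. It is \emph{positive} if no entry is zero, and its highest agent is $i^*(\bv)$. Agent $i$ has utility
\[
u_i(\bx;\bv)=v_ix_i+\alpha_i\sum_{j\ne i}v_jx_j,\qquad \alpha_i\in(0,1).
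\]
We extend $u_i$ linearly to $\mathbb R^N$ and omit $\bv$ when it is clear.

The agents are the nodes of an undirected network $\bG$. The set $N_i$ consists of $i$ and his neighbors, and his type is $\theta_i(\bv)=(v_j)_{j\in N_i}$. The network and the numbers $\alpha_i$ are commonly known, including by the principal. All results hold for every choice of $(\alpha_i)_{i\in N}$.

\subsection*{Mechanism}
A mechanism consists of separable metric message spaces $M_i$ and a Borel rule $g:\prod_iM_i\to X$. It is \emph{finite} if every $M_i$ is finite. Put $S_i^0(\theta_i)=M_i$. Let $S_i^{k+1}(\theta_i)$ be the set of messages that are best responses to some probability distribution concentrated on pairs $(m_{-i},\bv')$ with
\begin{equation}\label{eq:cont}
\theta_i(\bv')=\theta_i\quad\text{and}\quad m_j\in S_j^k(\theta_j(\bv'))\ \text{ for all }j\ne i.
\end{equation}
These sets decrease in $k$, and the messages in $S_i(\theta_i)=\bigcap_kS_i^k(\theta_i)$ are \emph{rationalizable}. They include the messages played in interim equilibria under any belief hierarchy \citep{bm11}. Write $S^k(\bv)=\prod_iS_i^k(\theta_i(\bv))$ and $S(\bv)=\prod_iS_i(\theta_i(\bv))$. To exclude vacuous guarantees, we admit only mechanisms in which $S(\bv)\neq\emptyset$ for all $\bv$.

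An \emph{ex post equilibrium} assigns a message to each type so that, at every $\bv$, the assigned messages form a Nash equilibrium of the complete-information game.

\begin{definition}[Share guarantee]
A mechanism \emph{guarantees the share $q$} if $g_{i^*(\bv)}(\bmm)\ge q$ for all $\bv\in V$ and all $\bmm\in S(\bv)$. Let $q^*(\bG)$ be the supremum of the shares that can be guaranteed, and let $q^*_{\rm fin}(\bG)$ be the supremum over finite mechanisms.
\end{definition}

Robust efficiency in the sense of \citet{makihara} is a guarantee of the share $1$. We speak of \emph{virtual efficiency} when every share below $1$ can be guaranteed.

\section{Virtual efficiency with finite mechanisms}\label{sec:finite}
Our mechanisms set aside a fraction $\epsilon\in(0,1)$ of the good to provide incentives. They have the form
\begin{equation}\label{eq:form}
g(\bmm)=(1-\epsilon)\Gamma(\bmm)+\frac{\epsilon}{2n}\mathbf 1+Z(\bmm),
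\qquad \Gamma(\bmm)\in X,\quad \|Z(\bmm)\|_\infty\le\frac{\epsilon}{2n}.
\end{equation}
Such a rule is feasible and satisfies $g\ge(1-\epsilon)\Gamma$. We call $\Gamma$ the \emph{main allocation} and $Z$ the \emph{adjustment}.

The basic component is a \emph{contest} on a link $ij$. The two endpoints announce numbers $t_i,t_j$ from a set $\mathcal T\subseteq[0,1]$. The contest answers ``yes'' with probability $\min\{t_i,t_j\}$, answers ``no'' with probability $1-\max\{t_i,t_j\}$, and is otherwise undecided. The adjustment will reward an endpoint for being closer to the true answer than his partner, through the odd increasing function
\[
\psi(x)=\operatorname{sgn}(x)\sqrt{|x|}.
\]

\begin{lemma}\label{lem:contest}
Fix a contest on $ij$, two values $(v_i,v_j)$, a round $k$, and $\delta>0$ with $1/\delta\in\mathbb N$ and $\{0,\delta,2\delta,\dots,1\}\subseteq\mathcal T$. Suppose that at every $\bv$ with these two values and every $\bmm\in S^k(\bv)$, the payoff of each endpoint, as a function of his own announcement $t$ alone, is a constant plus
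\begin{equation}\label{eq:P}
a\min\{t,t'\}+b\,(1-\max\{t,t'\})+\kappa\,\psi(t-t').
\end{equation}
Here $t'$ is his partner's announcement, and $a,b,\kappa$ may depend on everything except $t$.
\begin{enumerate}
\item[(i)] If always $a\ge0$, $\kappa>0$ and $b\le\kappa/(2\sqrt\delta)$, then $t_i=t_j=1$ on $S^{k+1/\delta}(\bv)$ for all such $\bv$.
\item[(ii)] If always $b\ge0$, $\kappa<0$ and $a\le|\kappa|/(2\sqrt\delta)$, then $t_i=t_j=0$ on $S^{k+1/\delta}(\bv)$ for all such $\bv$.
\end{enumerate}
\end{lemma}

Moving a distance $\delta$ away from a false agreement costs an amount of order $\delta$ and earns an amount of order $\sqrt\delta$. False agreements therefore unravel step by step.

Call a set of agents \emph{close} if any two of its members are at distance at most two in $\bG$. Let $\chi$ be the smallest number of close sets that cover $N$. Let $\rho$ be the largest number of agents at pairwise distance at least three, where the distance between components is infinite.

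\begin{theorem}\label{th:finite}
For every network, $1/\chi\le q^*_{\rm fin}(\bG)\le1/\rho$. In particular, the following are equivalent:
\begin{enumerate}
\item[(i)] the diameter of $\bG$ is at most two;
\item[(ii)] for every $\epsilon>0$, a finite mechanism guarantees the share $1-\epsilon$;
\item[(iii)] some finite mechanism guarantees a share greater than $1/2$.
\end{enumerate}
The upper bound also holds for mechanisms with compact message spaces and continuous $g$.
\end{theorem}

The upper bound reflects a limit on communication. No agent sees two valuations held at distance three, and finitely many messages cannot compare them at all scales.

For the lower bound we use Makihara's split $\gamma^{ij}=\beta_{ij}\be_i+\beta_{ji}\be_j$, where $\beta_{ij}=\alpha_i(1-\alpha_j)/(1-\alpha_i\alpha_j)$. Since $\alpha_i(1-\beta_{ji})=\beta_{ij}$, and symmetrically for $j$,
\begin{equation}\label{eq:split}
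u_i(\gamma^{ij}-\be_j)=\beta_{ij}(v_i-v_j),\qquad
u_j(\be_i-\gamma^{ij})=\beta_{ji}(v_i-v_j).
\end{equation}

\noindent\textbf{The knockout mechanism}\\
Let $\bar\alpha=\max_i\alpha_i$, $\mu=(1+\bar\alpha)/2$ and $\mathcal T=\{0,\delta,\dots,1\}$. For each close set $K$ we define an allocation $\Gamma_K$ recursively, starting from $\Gamma_\emptyset=\mathbf 0$ and $\Gamma_{\{i\}}=\be_i$. Each close set with $|K|\ge2$ has its own \emph{stage}, and the agents submit their reports for all stages simultaneously. We write $K-i$ for $K\setminus\{i\}$.
\begin{enumerate}
\item If $K$ contains no link, fix distinct $i,j\in K$ and a common neighbor $o$. Necessarily $o\notin K$. Agent $o$ names $i$ or $j$. If he names $i$, then $\Gamma_K=\Gamma_{K-j}$ and $Z_K=\be_i$, and symmetrically if he names $j$.
\item Otherwise fix a link $ij$ inside $K$. Each $l\in\{i,j\}$ sends $s_l\in\{0,1\}$, $t_l\in\mathcal T$ and a name $\nu_l\in\{i,j\}$. The report $s_l=1$ means ``$v_i>v_j$'', and naming the other endpoint is an offer to withdraw. Set
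\[
\Gamma_K=\begin{cases}
\Gamma_{K-j}&\text{if }\nu_j=i,\\
\Gamma_{K-i}&\text{if }\nu_i=\nu_j=j.
\end{cases}
\]
If each endpoint names himself, a contest decides:
\[
\Gamma_K=\min\{t_i,t_j\}\,\Gamma_{K-j}+(1-\max\{t_i,t_j\})\,\Gamma_{K-i}+|t_i-t_j|\,\Gamma_{K-i-j}.
\]
In all cases, with $\by=\be_j+s_i(\gamma^{ij}-\be_j)+s_j(\be_i-\gamma^{ij})$, set
\[
Z_K=3\by+\psi(t_i-t_j)\big[(1+\mu)\by-\be_i-\be_j\big]+\be_{\nu_i}+\be_{\nu_j}.
\]
\end{enumerate}
Cover $N$ by close sets $K_1,\dots,K_\chi$, and use \eqref{eq:form} with $\Gamma=(\Gamma_{K_1}+\dots+\Gamma_{K_\chi})/\chi$ and $Z=\eta\sum_KZ_K$. The vectors $Z_K$ are bounded independently of $\delta$. We first choose $\eta>0$ so that $\|Z\|_\infty\le\epsilon/(2n)$, and then $\delta$ with $1/\delta\in\mathbb N$ and
\begin{equation}\label{eq:delta}
\sqrt\delta\le\eta(1-\bar\alpha)/4.
\end{equation}

An undecided contest removes its two endpoints and lets the knockout continue. An agent whose valuation exceeds both of theirs is thus unaffected by the contest. The stakes stay proportional to $v_i$ and $v_j$, so one grid $\mathcal T$ works at every scale.

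\begin{example}
Consider the cycle on five agents, in which nobody sees everyone. At $K=\{1,3\}$, agent 2 is no longer a candidate and wants the better of 1 and 3 to win. At $K=\{1,2,3\}$ he cannot be trusted with that comparison: if $v_1<v_2<v_3$ and $v_2>\alpha_2v_3$, he would remove agent 3 in order to win. This is why the mechanism settles all links before it consults a common neighbor.
\end{example}

The two bounds of Theorem~\ref{th:finite} coincide on trees. Let $d$ be the domination number, the smallest number of sets $N_i$ that cover $N$. Each $N_i$ is close, so $\chi\le d$, and \citet{mm} proved that $\rho=d$ in every tree.

\begin{corollary}
If $\bG$ is a tree with domination number $d$, then $q^*_{\rm fin}(\bG)=1/d$.
\end{corollary}

\section{Virtual efficiency on connected networks}\label{sec:connected}
With infinitely many messages, distant agents can be compared by multiplying valuation ratios along a path. Infinite mechanisms can, however, remove messages merely because no best response exists, a practice criticized by \citet{jackson}. We call a mechanism \emph{regular} if its message spaces are compact, $g$ is continuous in each agent's own message, and it has an ex post equilibrium. By dominated convergence, every agent then has a best response to every conjecture.

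\begin{theorem}\label{th:connected}
Let $\bG$ have $c$ components.
\begin{enumerate}
\item[(i)] We have $q^*(\bG)=1/c$. In particular, virtual efficiency is attainable if and only if $\bG$ is connected.
\item[(ii)] For every $q<1/c$, some regular mechanism satisfies $g_{i^*(\bv)}(\bmm)\ge q$ for all positive $\bv$ and all $\bmm\in S(\bv)$. No mechanism does so for $q>1/c$.
\end{enumerate}
\end{theorem}

The upper bound holds because rationalizable behavior cannot reveal the scale of the valuations in a component.

\begin{lemma}\label{lem:scale}
In every mechanism, $S_i(\theta_i)\subseteq S_i(\lambda\theta_i)$ for all $\lambda\in(0,1]$.
\end{lemma}

For the lower bound, consider a link $ij$ and let $p=p_{ij}(\bv)=v_i/(v_i+v_j)$. Both endpoints know $p$. The next lemma lets the principal transfer utility between them as if she knew it too.

\begin{lemma}\label{lem:money}
For every link $ij$ and every $\tau\in(0,1)$ there is a continuous map $Z_{ij,\tau}:[0,1]^4\to\mathbb R^N$, with arguments $(s_i,s_j,t_i,t_j)$, such that for every $\bv\in V$ and each endpoint $l$ with partner $l'$:
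\begin{enumerate}
\item[(i)] whatever the other three arguments, $s_l=p$ uniquely maximizes $u_l(Z_{ij,\tau})$;
\item[(ii)] when $s_i=s_j=p$, the utility $u_l(Z_{ij,\tau})$ is a term independent of $(t_i,t_j)$ plus
\[
(1-\alpha_l)(v_i+v_j)\,p^2(1-p)^2\,(p-\tau)\,\psi(t_l-t_{l'}).
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{The questionnaire mechanism}\\
Let $\bG$ be connected. Fix a spanning tree, and order the endpoints of each of its links. A \emph{question} $Q=(ij,\tau)$ asks whether $p_{ij}>\tau$, for a link $ij$ of the tree. Choose an integer $R\ge n/\epsilon$ and $R$ pairwise disjoint countable dense subsets of $(0,1)$. Each subset defines a \emph{questionnaire}, a sequence listing all questions whose threshold lies in that subset. For every question in every questionnaire, each endpoint $l$ submits $(s_l,t_l)\in[0,1]^2$.

The principal draws one questionnaire uniformly. She answers its questions in order by independent contests, using the submitted numbers $t_l$. She stops and selects agent $h$ as soon as the answers so far are consistent with some positive profile and $h$ is the highest agent in every such profile. She selects nobody if a contest is undecided before that point, or if she never stops. Let $\Gamma_h$ be the probability that $h$ is selected. The rule is \eqref{eq:form} with $Z=\sum_Q\eta_QZ_Q$, where the weights $\eta_Q>0$ satisfy $\sum_Q\eta_Q\sup\|Z_Q\|_\infty\le\epsilon/(2n)$.

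\medskip
The reward in Lemma~\ref{lem:money} may be tiny compared with the stakes. Since $\mathcal T=[0,1]$, however, Lemma~\ref{lem:contest} applies with a step $\delta$ that depends on $(v_i,v_j)$. Both endpoints know this step, and the principal does not need to know it.

The reward vanishes when an endpoint has valuation exactly zero. To cover such profiles in part (i) of the theorem we use a second, simpler mechanism. It has an ex post equilibrium, but it is of the kind that Jackson criticizes. Some loss of regularity at zero is unavoidable.

\begin{proposition}\label{prop:zero}
On the line of four agents, no regular mechanism guarantees a share greater than $1/2$ on all of $V$.
\end{proposition}

\section{Exact guarantees on general networks}\label{sec:rank}
Suppose now that the principal accepts neither burning nor a small share going to a poor recipient.

\begin{definition}[Rank guarantee]
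A mechanism \emph{guarantees the rank $r$} if, for all $\bv\in V$ and $\bmm\in S(\bv)$, the allocation $g(\bmm)$ distributes the whole good among the $r$ highest agents. It is \emph{well-posed} if, at every $\bv$, the complete-information game has a mixed Nash equilibrium and each agent has a best response to each rationalizable profile of the others' messages.
\end{definition}

Finite mechanisms and regular mechanisms are well-posed. Let $\Delta$ be the maximum degree of $\bG$. Let $n_1^*$ be the maximum of $|N_i\cap N_j|$ over links $ij$, with $n_1^*=1$ if there is no link. \citet[Corollary~1 and Proposition~3]{makihara} shows that his single-block mechanism guarantees the rank $n+1-n_1^*$.

\begin{theorem}\label{th:rank}
The smallest rank that a well-posed mechanism can guarantee is
\[
r^*(\bG)=n+1-\max\{\Delta,n_1^*\}.
\]
Moreover, if fewer than two agents are linked to everyone, then no mechanism, well-posed or not, guarantees the rank $1$.
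\end{theorem}

For a network with at least one link, the formula gives $n-\Delta$ if two agents $i\ne j$ of maximum degree have $N_i=N_j$, and $n-\Delta+1$ otherwise. The single-block mechanism is therefore optimal exactly when $n_1^*\ge\Delta$. In the other case the principal should let an agent of maximum degree choose among his neighbors, himself excluded.

The substance of the theorem is that lotteries and cross-checks between neighborhoods achieve nothing more. An agent who misses $r$ others may believe that none of the good will reach anyone he sees, so his message need not reveal anything. For an agent $i$ who misses only $r-1$ others, we use a different fact. Adding $\alpha_ix$ to his valuation and $x$ to all other valuations leaves his preferences over allocations of the whole good unchanged, although it can make him the lowest agent.

\section{Concluding remarks}
The table compares the guarantees on three networks, with $n\ge3$. None of them admits an exactly efficient mechanism.
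\begin{center}
\begin{tabular}{lcccc}
\hline
Network & $n+1-n_1^*$ & $r^*$ & $q^*_{\rm fin}$ & $q^*$\\
\hline
Star on $n$ agents & $n-1$ & $2$ & $1$ & $1$\\
Cycle on five agents & $4$ & $4$ & $1$ & $1$\\
Line on $n$ agents & $n-1$ & $n-1$ & $1/\lceil n/3\rceil$ & $1$\\
\hline
\end{tabular}
\end{center}
On a line, a principal who insists on an exact guarantee can promise only that the lowest agent receives nothing. If she gives up an arbitrarily small part of the good, she can deliver the rest to the highest agent.

Two questions remain. We have not determined $q^*_{\rm fin}$ when $\rho<\chi$. Also, the knockout mechanism may have exponentially many stages, and we do not know how short the messages can be made.

\appendix
\section*{Appendix: Proofs}
We use three elementary facts. First, a message $m_i\in S_i^k(\theta_i)$ is eliminated in round $k+1$ if another message pays strictly more at every pair satisfying \eqref{eq:cont}. Below, the better message is always obtained by changing one component of $m_i$. Second, the messages of an ex post equilibrium survive every round, by induction using point conjectures. Third, in a finite mechanism the sets $S_i^k(\theta_i)$ are nonempty, finite and decreasing, so $S(\bv)\ne\emptyset$.

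\pf{Lemma~\ref{lem:contest}}
Consider (i). We first show that if $t<\bar t$ and $t'\ge\bar t-\delta$, then raising $t$ to $\bar t$ strictly increases \eqref{eq:P}. The first term does not decrease. If $t'\ge\bar t$, the second term is unchanged and the third strictly increases. Otherwise let $x=\max\{t,t'\}<\bar t$. The second term changes by $-b(\bar t-x)$, and the third increases by at least
\[
\kappa\big(\sqrt{\bar t-t'}-\sqrt{x-t'}\big)
=\frac{\kappa(\bar t-x)}{\sqrt{\bar t-t'}+\sqrt{x-t'}}
>\frac{\kappa(\bar t-x)}{2\sqrt\delta}\ge b(\bar t-x).
\]

Now suppose that $t_i,t_j\ge r\delta$ on $S^{k+r}(\bv)$ for all $\bv$ with the given two values, where $r<1/\delta$. This is trivial for $r=0$. Both endpoints observe the two values, so they consider only such profiles possible. By the previous paragraph with $\bar t=(r+1)\delta$, every announcement below $(r+1)\delta$ is eliminated in the next round. This proves (i) by induction. Replacing $(t,t')$ by $(1-t,1-t')$ exchanges $a$ and $b$ and reverses the sign of $\kappa$, which gives (ii). \qed

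\pf{Theorem~\ref{th:finite}}
Diameter at most two means $\chi=1$, and any other network has $\rho\ge2$. It therefore suffices to prove the two bounds.

\smallskip\noindent\textit{Lower bound.}
For a nonempty set $K$, let $i^*_K(\bv)$ be its highest member. We show by induction on $|K|$ that for every nonempty close $K$ there is a round $k$ such that
\begin{equation}\label{eq:ind}
\Gamma_K(\bmm)=\be_{i^*_K(\bv)}\quad\text{for all }\bv\in V\text{ and }\bmm\in S^k(\bv).
\end{equation}
Since $i^*(\bv)$ lies in one of $K_1,\dots,K_\chi$, the knockout mechanism then guarantees $(1-\epsilon)/\chi$.

The claim is trivial for singletons. Let $|K|\ge2$, and start from a round at which \eqref{eq:ind} holds for all nonempty proper subsets of $K$. The recursion defining $\Gamma$ describes a random strictly decreasing sequence of sets, which visits $K$ at most once. Hence the reports of stage $K$ enter $g$ only through
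\[
\omega\,\Gamma_K+\eta Z_K,
\]
where $\omega\in[0,1]$ is $1-\epsilon$ times the probability of visiting $K$. These reports affect neither $\omega$ nor $\Gamma_{K'}$ for $K'\subsetneq K$.

Suppose first that $K$ contains no link. Since $o\notin K$, we have $u_o(\Gamma_{K'})=\alpha_o\max_{h\in K'}v_h$ for $K'=K-i$ and for $K'=K-j$. Naming the higher of $i$ and $j$ is thus weakly better for $o$ in $\Gamma_K$, and it is strictly better in $Z_K$. He observes both valuations, so the other report is eliminated in one round. This gives \eqref{eq:ind}.

Suppose now that stage $K$ uses the link $ij$. Let $H$ and $L$ be its higher and lower endpoint; both know which is which. Put
\[
\mathbf A=\Gamma_{K-L}=\be_{i^*_K(\bv)},\qquad \mathbf B=\Gamma_{K-H},\qquad \mathbf C=\Gamma_{K-H-L}.
\]
Either $\mathbf A=\mathbf C$, or $\mathbf A=\be_H$ and $\mathbf C$ is zero or gives the good to a third agent below $H$. Either $\mathbf B=\mathbf C$, or $\mathbf B=\be_L$ and $\mathbf A=\be_H$. It follows that, for each endpoint $l$,
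\begin{equation}\label{eq:stakes}
u_l(\mathbf A)\ge u_l(\mathbf C),\qquad u_l(\mathbf B)-u_l(\mathbf C)\le v_L.
\end{equation}
It also follows that $\mathbf A$ is weakly best among $\mathbf A,\mathbf B,\mathbf C$ for $H$, and for $L$ as well if $v_L<\alpha_Lv_H$. Note that $\Gamma_K$ is always a convex combination of these three allocations.

\prt{Part 1} The reports $s_i,s_j$ affect only $\by$, whose coefficient in $Z_K$ is $3+(1+\mu)\psi(t_i-t_j)>0$. By \eqref{eq:split}, one round leaves only the truthful reports, which give $\by=\be_H$. From then on, the part of $Z_K$ that depends on $(t_i,t_j)$ is $\psi(t_i-t_j)\bz$, where $\bz=\mu\be_H-\be_L$.

\prt{Part 2} We show that after at most $1/\delta$ further rounds, setting $\nu_H=H$ yields $\Gamma_K=\mathbf A$.

Suppose $v_L<\alpha_Lv_H$. Changing $\nu_L$ from $L$ to $H$ either leaves $\Gamma_K$ unchanged or replaces it by $\mathbf A$, so it does not lower $u_L(\Gamma_K)$. It raises $u_L(Z_K)$ by $\alpha_Lv_H-v_L>0$. Hence only $\nu_L=H$ survives the next round, and when both endpoints name $H$ the outcome is $\mathbf A$.

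Suppose instead $v_L\ge\alpha_Lv_H$, so that $v_L>0$. Then
\[
u_H(\bz)=\mu v_H-\alpha_Hv_L\ge\frac{1-\bar\alpha}{2}\,v_L,\qquad
u_L(\bz)=\mu\alpha_Lv_H-v_L\le-\frac{1-\bar\alpha}{2}\,v_L.
\]
Let $\omega'=\omega$ if each endpoint names himself, and $\omega'=0$ otherwise. If $H=i$, the payoff of endpoint $l$ has the form \eqref{eq:P} with
\[
a=\omega'u_l(\mathbf A-\mathbf C),\qquad b=\omega'u_l(\mathbf B-\mathbf C),\qquad \kappa=\eta|u_l(\bz)|>0.
\]
By \eqref{eq:stakes} and \eqref{eq:delta}, $a\ge0$ and $b\le v_L\le\kappa/(2\sqrt\delta)$, so Lemma~\ref{lem:contest}(i) applies. If $H=j$, then $a$ and $b$ are exchanged, $\kappa=-\eta|u_l(\bz)|$, and Lemma~\ref{lem:contest}(ii) applies. In both cases the contest yields $\mathbf A$ after $1/\delta$ rounds. Then $\nu_H=H$ gives $\mathbf A$ for either value of $\nu_L$.

\prt{Part 3} Changing $\nu_H$ from $L$ to $H$ now yields $\mathbf A$, which is weakly best for $H$, and raises $u_H(Z_K)$ by $v_H-\alpha_Hv_L>0$. One more round therefore leaves only $\nu_H=H$, and so $\Gamma_K=\mathbf A$. We have used at most $1/\delta+2$ rounds, whatever $\bv$ is. This proves \eqref{eq:ind}.

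\smallskip\noindent\textit{Upper bound.}
Let a mechanism with compact message spaces and continuous $g$ guarantee $q$. Finite mechanisms are a special case. Fix $\zeta>0$. By compactness and uniform continuity, there is an integer $R$ with the following property. Among any $R$ message profiles there are two, $\bmm$ and $\bmm'$, so close that all profiles assembled from their components have allocations within $\zeta$ of one another in the sup norm.

Let $P$ be a set of $\rho$ agents at pairwise distance at least three. Every agent observes at most one member of $P$. Fix a positive $\bw\in V$ and $0<\lambda<\min_iw_i/\max_iw_i$. For $(k_h)_{h\in P}\in\{1,\dots,R\}^P$, define a profile by
\[
v_h=\lambda^{k_h}w_h\quad(h\in P),\qquad v_j=\lambda^{R+1}w_j\quad(j\notin P).
\]
Its entries are distinct, and a smaller exponent means a higher valuation. For each $k\le R$, choose $\bmm^k$ rationalizable at the profile in which every $k_h$ equals $k$. Take $k<k'$ such that $\bmm^k$ and $\bmm^{k'}$ are close in the above sense.

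Fix $h\in P$. Give him the exponent $k$, and give the other members of $P$ the exponent $k'$. Then $h$ is the highest agent. The agents in $N_h$ have the same types as when all exponents in $P$ are $k$, and the others have the same types as when all are $k'$. So the profile in which $N_h$ follows $\bmm^k$ and the others follow $\bmm^{k'}$ is rationalizable, and it gives $h$ at least $q$. Thus $g_h(\bmm^k)\ge q-\zeta$ for every $h\in P$. Summing gives $\rho(q-\zeta)\le1$, and $\zeta$ was arbitrary. \qed

\pf{Lemma~\ref{lem:scale}}
We show $S_i^k(\theta_i)\subseteq S_i^k(\lambda\theta_i)$ by induction on $k$, the case $k=0$ being trivial. Take a conjecture that justifies $m_i\in S_i^{k+1}(\theta_i)$, and replace each pair $(m_{-i},\bv')$ by $(m_{-i},\lambda\bv')$. By the induction hypothesis, the new conjecture satisfies \eqref{eq:cont} for the type $\lambda\theta_i$. All expected payoffs are multiplied by $\lambda$, so $m_i$ is still a best response. \qed

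\pf{Lemma~\ref{lem:money}}
For $\xi\in[0,1]$ define
\begin{gather*}
\bd_i(\xi)=\alpha_i(1-\xi)\be_i-\xi\be_j,\qquad \bd_j(\xi)=(1-\xi)\be_i-\alpha_j\xi\be_j,\\
\bz(\xi)=(\xi-\tau)\,\xi(1-\xi)\big[(1-\xi)\be_i-\xi\be_j\big].
\end{gather*}
For each endpoint $l$ we have $u_l(\bd_l(\xi))=\alpha_l(v_i+v_j)(p-\xi)$.

The $i$-coordinate of $\bz$ is divisible by $(1-\xi)^2$, and its $j$-coordinate by $\xi^2$. Hence $\bz'(\xi)=\phi_i(\xi)(1-\xi)\be_i-\phi_j(\xi)\xi\be_j$ for some polynomials $\phi_i,\phi_j$. Since $\alpha_i\alpha_j\ne1$, the equations $\alpha_if_i+f_j=\phi_i$ and $f_i+\alpha_jf_j=\phi_j$ have polynomial solutions $f_i,f_j$. These satisfy $\bz'=f_i\bd_i+f_j\bd_j$. Choose a constant $D$ larger than $|f_i|$ and $|f_j|$ on $[0,1]$, and set
\[
Z_{ij,\tau}=\sum_{l\in\{i,j\}}\int_0^{s_l}\big[D+\psi(t_i-t_j)f_l(\xi)\big]\bd_l(\xi)\,d\xi.
\]
The bracket is positive, so the derivative of $u_l(Z_{ij,\tau})$ with respect to $s_l$ has the sign of $p-s_l$. This proves (i).

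When $s_i=s_j=p$, the part of $Z_{ij,\tau}$ that depends on $(t_i,t_j)$ is $\psi(t_i-t_j)\bz(p)$, because $\bz(0)=\mathbf 0$. The vector $(1-p)\be_i-p\be_j$ is worth $(1-\alpha_i)(v_i+v_j)p(1-p)$ to $i$ and $-(1-\alpha_j)(v_i+v_j)p(1-p)$ to $j$. Since $\psi$ is odd, (ii) follows. \qed

\pf{Theorem~\ref{th:connected}}
Part 1 proves both upper bounds. Parts 2 to 4 prove the lower bounds for connected networks, and Part 5 extends them to all networks.

\prt{Part 1} Suppose that a mechanism gives the highest agent at least $q$ at every positive profile. Take a positive $\bv$ and some $\bmm\in S(\bv)$. Fix a component, and multiply all valuations outside it by a factor so small that they fall below all valuations inside it. By Lemma~\ref{lem:scale}, $\bmm$ is still rationalizable. So $g(\bmm)$ gives at least $q$ to the highest member of that component. This holds for each component, and hence $cq\le1$.

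\prt{Part 2} Let $\bG$ be connected. We show that the questionnaire mechanism gives the highest agent at least $(1-\epsilon)^2$ at every positive $\bv$.

The reports $s_l$ of a question $Q=(ij,\tau)$ affect only $Z_Q$. By Lemma~\ref{lem:money}(i), they equal $p=p_{ij}(\bv)$ after the first round. The announcements $(t_i,t_j)$ of $Q$ affect $\Gamma$ only when $Q$ is reached, and nobody is selected if its contest is then undecided. So, by Lemma~\ref{lem:money}(ii), the payoff of endpoint $l$ has the form \eqref{eq:P} with $a,b\in[0,1]$ and
\[
\kappa=\eta_Q(1-\alpha_l)(v_i+v_j)p^2(1-p)^2(p-\tau).
\]
If $p\ne\tau$, these two coefficients are nonzero, have the sign of $p-\tau$, and depend on $\bv$ only through $(v_i,v_j)$. Choose $\delta$ with $1/\delta\in\mathbb N$ and $2\sqrt\delta\le|\kappa|$ for both endpoints. By Lemma~\ref{lem:contest}, at every $\bmm\in S(\bv)$ the contest answers $Q$ correctly with probability one.

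Each of the $n-1$ ratios $p_{ij}(\bv)$ on the tree is a threshold in at most one questionnaire. So, with probability at least $1-(n-1)/R\ge1-\epsilon$, the principal draws a questionnaire in which all answers are correct. She then cannot select anyone but $i^*(\bv)$, because $\bv$ is consistent with the answers. She also stops. Indeed, the ratios on the tree determine a positive profile up to scale, and do so continuously. Hence $i^*(\bv)$ remains the highest agent on an open box around the true ratios. The thresholds are dense, so finitely many correct answers confine the ratios to that box. Thus $\Gamma_{i^*(\bv)}\ge1-\epsilon$.

\prt{Part 3} We show that the questionnaire mechanism is regular. Each message space is a countable product of intervals, hence compact and metrizable. The adjustment is a uniformly convergent sum of continuous maps.

For a given questionnaire, the probability of selecting $h$ is the sum of the probabilities of the finite answer strings at which the principal stops and selects $h$. Each term is continuous in $\bmm$, so $\Gamma$ is Borel. Now fix $i$ and $m_{-i}$, and for each question choose an endpoint $l\ne i$. The answer ``yes'' has probability at most $t_l$, and ``no'' at most $1-t_l$. Each term is therefore bounded by the probability of the same string under independent coins with biases $t_l$. These bounds do not depend on $m_i$. They sum to at most one, because no stopping string extends another. The series thus converges uniformly in $m_i$, and $\Gamma$ is continuous in $m_i$.

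Finally, let every endpoint report $s_l=p$, with $t_l=1$ if $p>\tau$ and $t_l=0$ otherwise. By Lemma~\ref{lem:money}, at every $\bv\in V$ these reports maximize his utility from each $Z_Q$, given his partner's reports. After a unilateral deviation, each contest either gives the same answer as before or is undecided, so no coordinate of $\Gamma$ increases. This is therefore an ex post equilibrium.

\prt{Part 4} Let $\bG$ be connected. We construct a mechanism that guarantees $1-\epsilon$ on all of $V$. Every type has at least two entries, so it is nonzero. Let $\hat\theta_i=\theta_i/\|\theta_i\|_2$. We first note that, for $\bv,\bw\in V$,
\begin{equation}\label{eq:rigid}
v_i>0\ \text{ and }\ \hat\theta_l(\bw)=\hat\theta_l(\bv)\text{ for all }l\ne i
\quad\Longrightarrow\quad \bw\text{ is proportional to }\bv.
\end{equation}
Every link has an endpoint other than $i$, so $w_j/v_j$ is the same at both ends of any link on which $\bv$ is positive. At most one agent $o$ has $v_o=0$. Since $o\ne i$, we have $w_o=0$, and $w_j/v_j$ is the same for all neighbors $j$ of $o$. Connectedness now gives \eqref{eq:rigid}.

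Agent $i$ sends two nonnegative unit vectors $\by^i,\bz^i\in\mathbb R^{N_i}$ and a number $t_i\in(0,1)$. Let $\Gamma=\be_{i^*(\bw)}$ if some $\bw\in V$ satisfies $\by^l=\hat\theta_l(\bw)$ for all $l$, and let $\Gamma=\mathbf 0$ otherwise. This is well defined by \eqref{eq:rigid}. It is Borel, since each set $\{\Gamma=\be_h\}$ is $\sigma$-compact. Put $F_i(\by)=\alpha_iy_i\be_i+\sum_{j\in N_i-i}y_j\be_j$, and use \eqref{eq:form} with
\[
Z=\eta\sum_i\big[t_iF_i(\by^i)+(1-t_i)F_i(\bz^i)\big]
\]
for a small $\eta>0$.

The utility $u_i(F_i(\by))=\alpha_i\langle\by,\theta_i\rangle$ is uniquely maximized at $\by=\hat\theta_i$. A message with $\bz^i\ne\hat\theta_i$ is strictly improved by correcting $\bz^i$. A message with $\bz^i=\hat\theta_i\ne\by^i$ is strictly improved by halving $t_i$. So only truthful vectors survive the first round, and they give $\Gamma=\be_{i^*(\bv)}$.

Truthful vectors, with any $t_i$, also form an ex post equilibrium. They maximize $u_i(Z)$. If $v_i>0$, then by \eqref{eq:rigid} a deviation leaves $\Gamma$ unchanged or makes it zero. If $v_i=0$, then $\be_{i^*(\bv)}$ is already the best allocation for $i$. Hence $S(\bv)\ne\emptyset$.

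\prt{Part 5} For a general network, assign $1/c$ of the good to each component. Give this part outright to an isolated agent, and on every other component run the questionnaire mechanism, for (ii), or the mechanism of Part 4, for (i). The other components add to an agent's payoff a term that does not depend on his message. The comparisons above are therefore unchanged, and the highest agent receives at least $(1-\epsilon)^2/c$. \qed

\pf{Proposition~\ref{prop:zero}}
Number the agents along the line, and consider the profiles $(x,1/8,0,y)$ with distinct $x,y\in(1/4,1)$. Suppose that a regular mechanism guarantees $q>1/2$. By Lemma~\ref{lem:scale}, a message $m_4$ that is rationalizable for the type $(0,1)$ is rationalizable for every type $(0,y)$. Choose rationalizable messages $m_1(x)$, $m_2(x)$ and $m_3(y)$ for the other agents. The functions
\[
f_x(m_3)=g_4\big(m_1(x),m_2(x),m_3,m_4\big)
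\]
are continuous on $M_3$. If $x<y<x'$, then $f_x(m_3(y))\ge q$ and $f_{x'}(m_3(y))\le1-q$. We thus have uncountably many functions at mutual sup-distance at least $2q-1>0$. This is impossible, because the continuous functions on a compact metric space form a separable space. \qed

\pf{Theorem~\ref{th:rank}}
\textit{Attainment.} If $\Delta\ge1$, let an agent of maximum degree name one of his $\Delta$ neighbors, who then receives the good. Naming the highest one is strictly dominant. This finite mechanism guarantees the rank $n+1-\Delta$.

The rank $n+1-n_1^*$ is guaranteed by Makihara's single-block mechanism, so we only check that it is well-posed. It is constant if $n_1^*=1$. Otherwise it allocates within a block $N_i\cap N_j$ of size $n_1^*$, using only the messages of the hubs $i$ and $j$, each of which names a member of the block. An agent receives the whole good if and only if both hubs name him. If each hub names himself, the outcome is $\gamma^{ij}$. In all other cases a hub receives nothing unless the other hub names him. By \citet[Proposition~2]{makihara}, every rationalizable profile gives the whole good to the highest member $h$ of the block, so both hubs name $h$.

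Against a hub who names $h$, naming $h$ is a best response. This is clear if the responding hub is $h$. Otherwise a deviation either gives him no share, or produces $\gamma^{ij}$ when the other hub is $h$, which is worse for him by \eqref{eq:split}. So naming $h$ is an ex post equilibrium, and the mechanism is well-posed.

\smallskip\noindent\textit{Optimality.}
Let $r=n-\max\{\Delta,n_1^*\}$, so that $r<n$. If $r=0$ there is nothing to prove. Suppose that $r\ge1$ and that a well-posed mechanism guarantees the rank $r$.

Let $U_i=N\setminus N_i$. Then $|U_i|\ge n-1-\Delta\ge r-1$. Call $i$ \emph{tight} if $|U_i|=r-1$. Two distinct tight agents $i,j$ have $|N_i|=|N_j|>n_1^*$, so $N_i\ne N_j$. Therefore
\begin{equation}\label{eq:tight}
N_j\cap U_i\ne\emptyset\quad\text{for distinct tight agents }i,j.
\end{equation}
Let $\zeta=\min_i\alpha_i/2$. Call a type \emph{small} if its entries lie in $(0,\zeta)$. Call a set of types of one agent \emph{pooled} if some message is rationalizable for all of them.

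Let $\sigma$ be a mixed Nash equilibrium at $\bv$, and let $Y$ be the set of the $r$ highest agents at $\bv$. By induction on the rounds, all best responses to $\sigma_{-i}$ at $\bv$ are rationalizable, for every $i$. These have probability one under $\sigma_i$, so $\sigma$ almost surely allocates only to $Y$. Now let $\bv'\in V$ satisfy, for some $\lambda>0$,
\begin{equation}\label{eq:mono}
v_j'=\lambda v_j\quad(j\in Y),\qquad v'_j\le\lambda v_j\quad(j\notin Y).
\end{equation}
At $\bv'$, each equilibrium payoff is multiplied by $\lambda$, and each deviation pays at most $\lambda$ times what it paid before. So $\sigma$ is a Nash equilibrium at $\bv'$ too, and its messages are almost surely rationalizable there. Consequently, an agent's types at finitely many profiles satisfying \eqref{eq:mono} are pooled.

\prt{Part 1} \emph{If $i$ is not tight, every finite set of his small types is pooled.} Choose $\bv$ in which one member of $U_i$ has valuation $1$, all other valuations lie in $(\zeta,2\zeta)$, and the members of $U_i$ are above those of $N_i$. Then $Y\subseteq U_i$. Replacing the valuations on $N_i$ by any small type gives a profile satisfying \eqref{eq:mono} with $\lambda=1$.

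\prt{Part 2} \emph{If $i$ is tight, every finite set of his small types with a common highest member $h$ is pooled.} Choose $\bv$ with $v_h=\zeta$ and with the valuations on $U_i$ above $\zeta$. For $j\in N_i-h$, take $v_j<\zeta$ so close to $\zeta$ that $v_j\ge\zeta w_j/w_h$ for every type $(w_j)_{j\in N_i}$ in the set. Then $Y=U_i\cup\{h\}$. For such a type let $\lambda=w_h/\zeta<1$. The profile that equals this type on $N_i$ and equals $\lambda\bv$ on $U_i$ satisfies \eqref{eq:mono}.

\prt{Part 3} \emph{If $i$ is tight, there is $\zeta_i>0$ such that every finite set of his types with entries in $(0,\zeta_i)$ is pooled.} Choose $\bv$ with entries in $(0,(1-\alpha_i)\zeta/2)$, in which the members of $U_i$ are highest and $i$ comes next. Let $\zeta_i=\min_jv_j$. Define $\bv'$ by
\[
v_i'=v_i+\alpha_i\zeta/2,\qquad v'_j=v_j+\zeta/2\quad(j\ne i).
\]
All types at $\bv'$ are small, agent $i$ is the lowest agent at $\bv'$, and
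\begin{equation}\label{eq:shift}
u_i(\bx;\bv')=u_i(\bx;\bv)+\frac{\alpha_i\zeta}{2}\sum_jx_j.
\end{equation}
Given a finite set of types of $i$ with entries in $(0,\zeta_i)$, let $W$ be the set of profiles obtained from $\bv$ by substituting one of them on $N_i$.

Consider a tight agent $j\ne i$. By \eqref{eq:tight}, the highest agent he observes is the same member of $N_j\cap U_i$ at all profiles in $\{\bv,\bv'\}\cup W$. By Parts 1 and 2, a single $m_{-i}$ is therefore rationalizable at all these profiles.

Let $m_i$ and $m_i'$ be best responses to $m_{-i}$ at $\bv$ and at $\bv'$, with outcomes $\bx$ and $\bx'$. Each is rationalizable at its own profile, so both outcomes distribute the whole good. By \eqref{eq:shift}, $u_i(\bx;\bv)\ge u_i(\bx';\bv)$ implies $u_i(\bx;\bv')\ge u_i(\bx';\bv')$. Thus $m_i$ is a best response at $\bv'$ as well, and is rationalizable there. Since $i$ is lowest at $\bv'$ and $r<n$, we get $x_i=0$.

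The $r$ highest agents at $\bv$ form the set $U_i\cup\{i\}$, so $\bx$ allocates only to $U_i$. Lowering the valuations on $N_i$ then leaves the payoff from $m_i$ unchanged and raises no other payoff. Hence $m_i$ is a best response to $m_{-i}$, and so is rationalizable, at every profile in $W$.

\prt{Part 4} Take $n$ positive profiles, with entries below $\zeta$ and below every $\zeta_i$, such that agent $j$ is lowest in the $j$-th profile. By Parts 1 and 3, one message profile $\bmm$ is rationalizable at all of them. Since $r<n$, we have $g_j(\bmm)=0$ for every $j$. This contradicts the requirement that the whole good be distributed.

\smallskip\noindent\textit{Rank one without well-posedness.}
Suppose that at most one agent is linked to everyone and that some mechanism guarantees the rank $1$. Repeat the argument with $r=1$, so that an agent is tight if and only if he is linked to everyone. There is at most one such agent, so Part 2 and \eqref{eq:tight} are not needed. At the profile $\bv$ of Part 1, the allocation $\be_{i^*(\bv)}$ is the best one for every agent. Any $\bmm\in S(\bv)$ is therefore the required Nash equilibrium. In Part 3, agent $i$ is highest at $\bv$, so any $m_i\in S_i(\theta_i(\bv))$ yields $\be_i$ against $m_{-i}$. This is his best allocation at $\bv$ and, by \eqref{eq:shift}, at $\bv'$. The required best responses thus exist, and the same contradiction follows. \qed

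\end{document}
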